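# A Short Correctness Proof for Unfolding-based Partial Order Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partial order reduction of Rodríguez, Sousa, Sharma and Kroening visits each maximal configuration of a finite unfolding exactly once, although it discards events as it runs. With cutoff events it covers every reachable state of a finite-state system. The difficult part of these results is completeness, which was established by two long inductions over the history of the exploration. We replace both by one short induction on subtrees. Its hypothesis is that every disabled event conflicts with the part of the target configuration currently in memory. The algorithm is unchanged, and the proof allows every choice of events and alternatives, every cache policy and every adequate order.

## 1 Introduction

A dynamic partial order reduction (DPOR) must decide, from the executions it has seen, whether an unseen class of executions remains. The DPOR of Rodríguez et al. [1] makes this decision on an event structure, the unfolding of the system. After exploring the executions that contain an event $e$, it disables $e$ and searches its memory for an *alternative*, a configuration in conflict with all disabled events. If it finds none, it backtracks and discards some of what it has stored.

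The main result of [1] is that this algorithm terminates, is optimal and is complete, with or without cutoff events. The first two properties are easy. Completeness meets three obstacles. (1) The events of an alternative must have been discovered and must still be in memory. (2) They were found at different times, for different disabled events, yet they must be free of mutual conflict. (3) Whether an event is a cutoff depends on the contents of the memory, and so changes over time.

The proof in [1] fixes a target configuration $X$ and builds an alternative inside $X$ at the moment one is needed. For each disabled event, it returns to the call that disabled it and analyses what had been explored there. Obstacle (3) is handled by a second proof of the same kind.

We instead carry the alternative down the recursion. The induction hypothesis says that the *stored part* of $X$ is already an alternative. When the algorithm picks a new event $e$, there are two cases. If $e$ conflicts with the stored part, that part remains an alternative once $e$ is disabled. If not, the hypothesis survives the deletion from $X$ of everything in conflict with $e$. By induction the branch that fires $e$ reaches what is left of $X$. There it either has all of $X$ or discovers an event of $X$ in conflict with $e$.

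**Example 1.** Take events $1,2,3,4$, where $3$ causes $4$, event $1$ conflicts with all the others, and $2$ conflicts with $4$. The maximal configurations are $\{1\}$, $\{2,3\}$ and the target $X=\{3,4\}$. The algorithm begins by storing $1,2,3$. Suppose it picks $1$. This is the first case, since the stored part $\{3\}$ of $X$ conflicts with $1$.

After disabling $1$, the algorithm may prefer the alternative $\{2\}$, which leads away from $X$. Picking $2$ is the second case. Deleting from $X$ the events in conflict with $2$ leaves $\{3\}$, which still conflicts with $1$. The branch that fires $2$ therefore reaches $3$ and discovers $4$. Now $\{3,4\}$ is stored, and it is an alternative to $\{1,2\}$.

Sections 2 and 3 recall the model and its semantics. Section 4 treats the basic algorithm and Section 5 adds cutoffs. We compare with earlier proofs in Section 6 and conclude in Section 7. The appendices contain all proofs and assume no result of [1]. The new argument is Appendix B.4.

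## 2 Execution Model and Independence

The definitions in Sections 2 and 3 follow [1]. A *system* $M=\langle\Sigma,T,\tilde s\rangle$ has a set of states $\Sigma$, an initial state $\tilde s$, and a set $T$ of partial functions on $\Sigma$ called *transitions*. A transition is *enabled* at the states where it is defined. A *run* is a finite sequence of transitions that can be applied in order from $\tilde s$.

We assume that $T$ and the set $\mathit{reach}(M)$ of states reached by runs are finite. Finiteness of $T$ is tacit in [1]. Without it, the first step of the algorithm could already have infinitely many events to store.

We fix an *independence relation*. This is a symmetric, irreflexive relation on $T$ such that, for independent $t,t'$ and every reachable state $s$ that enables $t$:

- $t'$ is enabled at $s$ iff it is enabled at $t(s)$;
- if $t'$ is enabled at $s$, then $t'(t(s))=t(t'(s))$.

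All other pairs of transitions are *dependent*.

## 3 Event Structure Semantics

An *event structure* [2] is a triple $\langle E,<,\#\rangle$. *Causality* $<$ is a strict partial order in which every event $e$ has a finite set of causes $\lceil e\rceil=\{e' : e'<e\}$. *Conflict* $\#$ is symmetric, irreflexive and inherited: $e\mathrel{\#}e'$ and $e'<e''$ imply $e\mathrel{\#}e''$. We assume a least event $\bot$.

A *configuration* is a finite, causally closed, conflict-free set of events containing $\bot$. For instance, $[e]=\lceil e\rceil\cup\{e\}$ is a configuration. A conflict $e\mathrel{\#}e'$ is *immediate*, written $e\mathrel{\#^i}e'$, if $\lceil e\rceil\cup[e']$ and $[e]\cup\lceil e'\rceil$ are configurations. For a configuration $C$, put

$$\mathit{ex}(C)=\{e\notin C:\lceil e\rceil\subseteq C\},\qquad \mathit{en}(C)=\{e\in \mathit{ex}(C): C\cup\{e\}\text{ is conflict-free}\}.$$

These definitions give at once:

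$$\text{if $C$ and $C\cup X$ are configurations, each minimal event of $X\setminus C$ is in $\mathit{en}(C)$.}\tag{1}$$

The events of the unfolding of $M$ are $\bot$ and certain pairs $\langle t,H\rangle$, with label $t$ and set of causes $H$. Two distinct events *clash* if they are causally unrelated and have dependent labels. We set $e\mathrel{\#}e'$ if an event of $[e]$ clashes with an event of $[e']$. Thus a causally closed set is conflict-free iff it contains no clash. An *interleaving* of a configuration $C$ is the sequence of labels along a linear extension of $C\setminus\{\bot\}$.

**Definition 2 (Unfolding).** The events of the *unfolding* form the least set $E$ that contains $\bot$ and contains $\langle t,H\rangle$ whenever:

- $H\subseteq E$ is a configuration;
- $\sigma.t$ is a run for some interleaving $\sigma$ of $H$;
- every maximal event of $H$, other than $\bot$, has a label dependent with $t$.

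This is the structure that [1] obtains as the union of all unfolding prefixes. We need two of its known properties, and only in Section 5.

**Lemma 3.** *Let $C$ be a configuration of the unfolding.*

*(a) All interleavings of $C$ are runs and reach the same state, written $\mathit{state}(C)$.*

*(b) Each transition enabled at $\mathit{state}(C)$ labels exactly one event of $\mathit{en}(C)$.*

A sequence $\sigma$ that leads from $\mathit{state}(C)$ to a state $s$ therefore determines, event by event, a configuration $C\cdot\sigma$ with state $s$ and size $|C|+|\sigma|$. Every configuration $C'\supseteq C$ has this form: list $C'\setminus C$ in causal order.

## 4 Correctness of the Exploration Algorithm

In this section the event structure is arbitrary. The algorithm keeps a global set $U$ of stored events and a cache $G$ of discarded ones. Each call receives a configuration $C$, a set $D$ of disabled events, and a set $A$ of events to fire first.

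**Definition 4 (Alternatives [1]).** $\mathtt{Alt}(C,D)$ is the set of configurations $J\subseteq U$ such that $C\cup J$ is a configuration and every event of $D$ is in immediate conflict with an event of $(C\cup J)\cap U$.

The events protected from removal are

$$Q_{C,D,U}=C\cup D\cup\bigcup\{[w] : w\in U \text{ and } w\mathrel{\#^i}d\text{ for some }d\in C\cup D\}.$$

**Algorithm 1** (from [1]). Start with $U=\{\bot\}$ and $G=\emptyset$, and call $\mathtt{Explore}(\{\bot\},\emptyset,\emptyset)$.

```
Explore(C, D, A)
1   Extend(C)
2   if en(C) ∩ U = ∅ then return
3   choose e ∈ en(C) ∩ U, with e ∈ A if A ≠ ∅
4   Explore(C ∪ {e}, D, A \ {e})                  (left call)
5   if there is some J ∈ Alt(C, D ∪ {e}) then
6       Explore(C, D ∪ {e}, J \ C)                (right call)
7   Remove(e, C, D)

Extend(C)
    add ex(C) to U

Remove(e, C, D)
    move {e} \ Q(C,D,U) from U to G
    for each w ∈ U in immediate conflict with e
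        move [w] \ Q(C,D,U) from U to G
```

To cover cutoffs by the same proof, we allow $\mathtt{Extend}$ to *reject* events of $\mathit{ex}(C)$, that is, to skip adding them, by any rule at all. The *basic algorithm* is the one that rejects nothing.

Fix one execution. Its calls to $\mathtt{Explore}$ form a binary *call tree*, whose leaves are the calls that return at line 2. A call *visits* its first argument. An event is *safe* if it is never rejected in this execution, and a configuration is safe if all its events are.

Each recursive call adds one event to $C\cup D$, which bounds the depth of the tree.

**Theorem 5 (Termination).** *If only finitely many events ever enter $U$, the call tree is finite. In particular, the algorithm stops on every finite event structure.*

The event chosen by a call is in $C$ throughout its left subtree and in $D$ throughout its right subtree. This separates the leaves.

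**Theorem 6 (Optimality).** *The union of the configurations visited by two distinct leaves contains a conflict. In particular, no maximal configuration is visited twice.*

For completeness we track how much of a target configuration is in memory.

**Definition 7 (Blocking).** At a given moment, the *stored part* of a configuration $X$ is $\{x\in X:[x]\subseteq U\}$. We say that $X$ *blocks* an event $d$ if $d$ conflicts with some event in the stored part of $X$.

**Lemma 8 (Covering).** *Consider a call $\mathtt{Explore}(C,D,A)$ in a finite call tree, and a safe configuration $X$ such that $C\cup X$ is conflict-free. Suppose that $X$ blocks every event of $D$ when the call starts. Then some leaf in the subtree of this call visits a superset of $X$.*

At the root, where $C=\{\bot\}$ and $D=\emptyset$, every safe configuration satisfies the hypotheses.

**Theorem 9 (Completeness).** *If the call tree is finite, every safe configuration is contained in one visited by a leaf. In particular, on a finite event structure the basic algorithm visits every maximal configuration.*

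It follows that the search in $U$ at line 5 always answers correctly for the whole event structure. In [1] this is the main lemma on the way to completeness.

**Corollary 10.** *For the basic algorithm on a finite event structure, the test at line 5 succeeds iff some maximal configuration contains $C$ and is disjoint from $D\cup\{e\}$.*

## 5 Cutoffs and Caching

We return to the unfolding of $M$, which may be infinite. A strict partial order $\prec$ on its configurations is *adequate* [4] if:

- it is well founded;
- $C\subsetneq C'$ implies $C\prec C'$;
- $C\prec C'$ and $\mathit{state}(C)=\mathit{state}(C')$ imply $C\cdot\sigma\prec C'\cdot\sigma$ for every $\sigma$ that can be fired from that state.

McMillan's order $|C|<|C'|$ [3] is an example. The *algorithm with cutoffs* of [1] rejects an event $e$ exactly when, at that moment, some $e'\in U\cup G$ satisfies

$$\mathit{state}([e'])=\mathit{state}([e])\quad\text{and}\quad[e']\prec[e].\tag{2}$$

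Events may be deleted from $G$ at any time. The same event can thus be rejected in one call and accepted in another, which Section 4 already permits. It remains to check that finitely many events are accepted and that every reachable state has a safe configuration.

**Theorem 11 (Correctness with cutoffs).** *For every adequate order and every policy for cleaning $G$, the algorithm with cutoffs stops and is optimal in the sense of Theorem 6. For each $s\in\mathit{reach}(M)$, it visits a configuration that contains a configuration $X$ with $\mathit{state}(X)=s$.*

## 6 Related Work

The algorithm and its correctness theorems are due to Rodríguez et al., and the closest proof is in Appendices B and C of the long version of [1]. It uses induction along the in-order traversal of the call tree, through two lemmas that invoke each other. Given a target $X$, it selects a conflicting event in $X$ for each disabled event and locates the ancestor calls that disabled those events. It then compares by inclusion the subsets of $X$ in conflict with them. When an inclusion holds, it moves to the earliest such ancestor and revises the selection. Both lemmas are restated and proved again for cutoffs.

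Several of our ingredients come from that proof: deleting from the target the events in conflict with a given event, passing to a cause in immediate conflict, and retaining that cause through $Q_{C,D,U}$. Our safe events are a variant of its "red" events, and our termination and optimality arguments are condensed versions of those in [1]. What we add is the hypothesis of Lemma 8 and the case distinction on whether $X$ already blocks $e$. They remove the traversal order, the ancestors, the comparison of conflict sets, the revision step and the second proof.

Nguyen et al. [5] generalize the algorithm to partial alternatives. Their Definition 3 requires $\mathtt{Alt}$ to succeed whenever a suitable maximal configuration exists, and they refer to [1] for the fact that the retained events suffice. For Algorithm 1, that requirement is the hard direction of Corollary 10. Schemmel et al. [6] treat a variant with cutoffs, a free search order and 1-partial alternatives, which do not guarantee optimality.

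Other optimal DPORs, such as that of Abdulla et al. [7] and the Coq-verified TruSt [8], use different backtracking mechanisms, so their correctness theorems do not cover Algorithm 1. The minimal-configuration argument in Appendix C is the classical one of McMillan [3] and of Esparza, Römer and Vogler [4].

## 7 Conclusions

Completeness of unfolding-based partial order reduction follows from an induction that looks only at a call and its two children. The argument does not depend on which alternative is followed or on why events are rejected. A different cutoff rule is therefore correct as soon as it accepts finitely many events and leaves a safe configuration for every reachable state.

## A Proofs: Event Structure Semantics

*Proof of Lemma 3.* The definition of independence gives two facts. First, swapping adjacent independent transitions in a run yields a run with the same final state. Second,

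$$\text{if $\sigma.u$ is a run and all of $u$ is independent of $t$, then $\sigma.t$ is a run iff $\sigma.u.t$ is.}\tag{3}$$

(a) Any two linear extensions of $C$ are connected by swaps of adjacent unrelated events, and such events have independent labels. So it suffices to find one interleaving that is a run. We use induction on $|C|$, the case $C=\{\bot\}$ being trivial.

Let $e=\langle t,H\rangle$ be maximal in $C$. Take an interleaving $\sigma$ of $H$ such that $\sigma.t$ is a run. Extend it to an interleaving $\sigma.u$ of $C\setminus\{e\}$, which is a run by induction. The events listed by $u$ are unrelated to $e$, so their labels are independent of $t$. By (3), $\sigma.u.t$ is a run.

(b) Let $t$ be enabled at $\mathit{state}(C)$. Let $H$ be the causal closure of $\bot$ and the events of $C$ whose labels are dependent with $t$. Take an interleaving $\sigma.u$ of $C$ in which $\sigma$ lists $H$. Since $\sigma.u.t$ is a run, so is $\sigma.t$ by (3). Hence $e=\langle t,H\rangle$ is an event, and it clashes with no event of $C$. It is not in $C$, since $t$ is dependent with itself and we would get $e\in H$. So $e\in\mathit{en}(C)$.

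Now let $\langle t,H'\rangle\in\mathit{en}(C)$. The absence of clashes with $C$ gives $H\subseteq H'$. The condition on the maximal events of $H'$ gives $H'\subseteq H$. ∎

## B Proofs: Exploration Algorithm

### B.1 Invariants

The arguments $C$ and $D$ only grow along a branch of the call tree. Hence no event of $C\cup D$ is removed from $U$ during a call $\mathtt{Explore}(C,D,A)$.

**Lemma 12.** *When a call $\mathtt{Explore}(C,D,A)$ starts:*

*(a) $C$ and $C\cup A$ are configurations, and $C\cap A=\emptyset$;*

*(b) every $d\in D$ satisfies $\lceil d\rceil\subseteq C$ and conflicts with an event of $C\cup A$;*

*(c) $C\cup D\cup A\subseteq U$.*

*Proof.* The root satisfies (a)–(c). Suppose that a call satisfies them and chooses $e\in\mathit{en}(C)\cap U$.

In the left call, the union of the first and third arguments is $C\cup A$ if $A\ne\emptyset$, and $C\cup\{e\}$ otherwise. Either way it is a configuration containing $C\cup A$. Nothing has been removed from $U$ in between, so (a)–(c) hold.

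The left call keeps $C\cup D\cup\{e\}$ in $U$, and $\lceil e\rceil\subseteq C$. The remaining conditions for the right call follow from $J\in\mathtt{Alt}(C,D\cup\{e\})$. ∎

By (a) and (b), every call has $C\cap D=\emptyset$. By (a), (c) and (1), a nonempty $A$ meets $\mathit{en}(C)\cap U$. So the choice at line 3 is always possible, and every leaf has $A=\emptyset$.

### B.2 Termination

*Proof of Theorem 5.* The chosen event $e$ is not in $C$. It is not in $D$ either, since the first two arguments of the left call are disjoint. So $|C\cup D|$ increases along each edge of the call tree. Since $C\cup D\subseteq U$, this binary tree has bounded depth and is finite. ∎

### B.3 Optimality

*Proof of Theorem 6.* Take two distinct leaves, and let $e$ be the event chosen by their last common ancestor. The left leaf has $e$ in its configuration. The right leaf has $e\in D$ and $A=\emptyset$, so its configuration contains an event in conflict with $e$, by Lemma 12(b). The second claim follows because a call that visits a maximal configuration is a leaf. ∎

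### B.4 Completeness

**Lemma 13.** *Suppose that $X$ blocks $d$ and that $\lceil d\rceil\cup X$ is conflict-free. Then the stored part of $X$ contains an event in immediate conflict with $d$. Moreover, $X$ still blocks $d$ after any $\mathtt{Remove}(\cdot,C',D')$ with $d\in C'\cup D'$.*

*Proof.* In the stored part of $X$, take a minimal event $w$ in conflict with $d$. The set $\lceil d\rceil\cup[w]$ is conflict-free by assumption, and then $[d]\cup\lceil w\rceil$ is conflict-free by minimality. So $w\mathrel{\#^i}d$. It follows that $[w]\subseteq Q_{C',D',U}$, and $\mathtt{Remove}$ leaves $[w]$ in $U$. ∎

*Proof of Lemma 8.* We use induction on the height of the subtree, for all $X$ at once.

Suppose that the call is a leaf. If $X\not\subseteq C$, then (1) gives an event of $X$ in $\mathit{en}(C)$. This event is safe, so it is in $U$ at line 2, and the call cannot return there. Hence $X\subseteq C$.

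Now suppose that the call chooses $e$. Every $d\in D\cup\{e\}$ has $\lceil d\rceil\subseteq C$, and belongs to $C'\cup D'$ for every call $\mathtt{Explore}(C',D',\cdot)$ in the left subtree. By Lemma 13,

$$\text{once $X$ blocks an event of $D\cup\{e\}$, it does so until the present call reaches line 5.}\tag{4}$$

We first show that either the left subtree contains the required leaf, or $X$ blocks $e$ at line 5. Consider the moment when the left call starts.

- *Case 1: $X$ blocks $e$.* By (4), it still does at line 5.

- *Case 2: $X$ does not block $e$.* Let $Y$ be the set of events of $X$ not in conflict with $e$. Since conflict is inherited, $Y$ is a safe configuration, and $C\cup\{e\}\cup Y$ is conflict-free. In this case $Y$ contains the whole stored part of $X$, so $Y$ blocks every event of $D$. By induction, a leaf of the left subtree visits some $C'\supseteq Y$.

  If $Y=X$, this is the required leaf. Otherwise let $x$ be minimal in $X\setminus Y$. Then $\lceil x\rceil\subseteq Y\subseteq C'$, and $x\notin C'$ because $x$ conflicts with $e\in C'$. So $x\in\mathit{ex}(C')$. Since $x$ is safe and $C'\subseteq U$ at that leaf, we have $[x]\subseteq U$ after $\mathtt{Extend}(C')$. At that moment $X$ blocks $e$, and by (4) it still does at line 5.

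We may thus assume that $X$ blocks $e$ at line 5. By (4), it then blocks every event of $D\cup\{e\}$. The stored part of $X$ is a configuration within $U$ whose union with $C$ is conflict-free, so by Lemma 13 it belongs to $\mathtt{Alt}(C,D\cup\{e\})$. The right call is therefore made. Whichever alternative is chosen, that call starts with the same $U$ and with first arguments $C$ and $D\cup\{e\}$. The induction hypothesis applies to it and $X$, and gives the required leaf. ∎

*Proof of Theorem 9.* Apply Lemma 8 to the root. For the basic algorithm on a finite event structure, the tree is finite by Theorem 5 and every configuration is safe. A configuration that contains a maximal one equals it. ∎

*Proof of Corollary 10.* If $J$ is an alternative, any maximal configuration containing $C\cup J$ is disjoint from $D\cup\{e\}$.

Conversely, let $X\supseteq C$ be maximal and disjoint from $D\cup\{e\}$. By Theorem 9 some leaf visits $X$. The branch to that leaf turns left when the chosen event is in $X$, and right otherwise. The branch to the present call turns left on events of $C$ and right on events of $D$. So the first branch passes through the present call and turns right there. ∎

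## C Proofs: Cutoffs and Caching

*Proof of Theorem 11.*

*Termination.* Let $P$ be the set of events that ever enter $U$. When $\mathtt{Extend}(C)$ adds an event $e$, we have $\lceil e\rceil\subseteq C\subseteq U$. So $P$ is causally closed. Moreover, no $e'<e$ has $\mathit{state}([e'])=\mathit{state}([e])$, since $e'$ would then satisfy (2). Thus a causal chain in $P$ has at most $|\mathit{reach}(M)|$ events.

Let the *depth* of an event be the largest size of a chain ending in it. An event $\langle t,H\rangle$ of depth $n+1$ is determined by a transition and a set of events of depth at most $n$. By induction there are finitely many events of each depth. So $P$ is finite, and the call tree is finite by Theorem 5. Each set $\mathit{ex}(C)$ is finite too, so the algorithm stops.

*Optimality.* Theorem 6 holds for any rejection rule.

*Completeness.* Let $\sigma$ be a run that reaches $s$. The configuration $\{\bot\}\cdot\sigma$ has state $s$, so we can choose a $\prec$-minimal configuration $X$ with state $s$.

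Suppose that some $e\in X$ is ever rejected, on account of an event $e'$ satisfying (2). Write $X=[e]\cdot\tau$. Then $[e']\cdot\tau$ has state $s$, and $[e']\cdot\tau\prec X$ by adequacy. This contradicts the choice of $X$. So $X$ is safe, and by Theorem 9 some leaf visits a superset of $X$. ∎
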